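\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\hz}{\hat 0}
\newcommand{\ho}{\hat 1}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title{Straightening laws and the homology of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1987 T.~Hibi conjectured that a finite lattice is Cohen--Macaulay whenever it carries a homogeneous algebra with straightening laws which is a domain. In other words, each interval of such a lattice should have homology in the top degree only.

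I prove this, in any characteristic and with no further hypothesis, for all intervals that start at the least element or at an atom. I prove the whole conjecture for face lattices of simplicial and polyhedral complexes, for algebras whose Schubert ideals are prime, and in dimension at most five. The general case remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

An algebra with straightening laws is a deformation of the face ring of a poset. Let me recall the definition before I ask which posets can be deformed to an irreducible variety.

Fix a field $k$ and a finite poset $L$. Let $R=\bigoplus_{n\geq 0}R_n$ be a commutative graded $k$-algebra with chosen elements $x_p\in R_1$, $p\in L$. A product $x_{p_1}\cdots x_{p_n}$ is \emph{standard} if $p_1\leq\dots\leq p_n$. One says that $R$ is a (homogeneous) \emph{algebra with straightening laws} on $L$, or an ASL, if
\begin{enumerate}
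\item the standard monomials form a basis of $R$;
\item for incomparable $p,q$ the expansion in this basis has the form
\begin{equation}\label{E:str}
x_px_q=\sum_{r\leq r',\; r\leq p,\; r\leq q}c_{pq}^{rr'}\,x_rx_{r'}.
\end{equation}
\end{enumerate}
If all right-hand sides vanish, $R$ is the Stanley--Reisner ring $k[L]$ of the order complex of $L$. The poset is called Cohen--Macaulay over $k$ when $k[L]$ is. By \cite{DEP} and \cite{CV}, an ASL is Cohen--Macaulay if and only if its poset is.

\subsection{Integral lattices}

A poset is \emph{integral} over $k$ if some ASL on it over $k$ is a domain. Hibi \cite{Hibi} proved that distributive lattices are integral, and he proposed the following.

\begin{conjecture}[Hibi]\label{CON:hibi}
An integral lattice is Cohen--Macaulay.
\end{conjecture}

I understand both properties over the same field. For general posets the statement is false: Terai \cite{Terai} found an ASL domain of dimension four which is not Cohen--Macaulay (see also \cite{HQ}). Another conjecture from \cite{Hibi}, that modular lattices are integral, was disproved in \cite{HSF}.

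The basic restriction on an integral poset is the theorem of Kalkbrener and Sturmfels \cite{KS}: its order complex is pure and connected in codimension one. Matsushita, Miyashita and Tani \cite{MMT} deduced Conjecture \ref{CON:hibi} from this for join- and meet-semidistributive lattices. Ramkumar \cite{Ramkumar} obtains the Cohen--Macaulay property for complex projective varieties with a squarefree Gr\"obner degeneration, provided that they have rational singularities. Brion's theorem on multiplicity-free varieties \cite{Brion} is a model for the kind of statement one wants here, in which irreducibility alone forces maximal depth.

By purity, an integral lattice $L$ has a rank function $\rho$ with $\rho(\hz)=0$. I call an interval $[\beta,\gamma]$ \emph{spherical} if the order complex of the open interval satisfies
\begin{equation}\label{E:spherical}
\Ht_i((\beta,\gamma);k)=0\quad\text{for } i<\rho(\gamma)-\rho(\beta)-2 .
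\end{equation}
By Reisner's criterion, $L$ is Cohen--Macaulay if and only if all its intervals are spherical \cite{Baclawski}. Intervals of length at most two are always spherical.

\subsection{Formulation of the results}

Let $R$ be an ASL domain on a lattice $L$. The generators attached to a chain are algebraically independent. So for each $\beta\in L$
\begin{equation}\label{E:tight}
\trdeg_k k(x_\delta\mid \delta\leq\beta)\geq\rho(\beta)+1 .
\end{equation}

\begin{definition}
The element $\beta$ is \emph{tight} if (\ref{E:tight}) is an equality.
\end{definition}

If $[\hz,\beta]$ is a chain, then $\beta$ is tight. In particular $\hz$ and the atoms are tight for every $R$.

\begin{theorem}\label{T:main}
If $\beta$ is tight, then every interval $[\beta,\gamma]$ is spherical. In particular, in any integral lattice all intervals $[\beta,\gamma]$ with $\rho(\beta)\leq 1$ are spherical.
\end{theorem}
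\begin{proof}
See Section \ref{S:intervals}.
\end{proof}

Thus the proper part of an integral lattice has the homology that Conjecture \ref{CON:hibi} predicts, and the M\"obius function satisfies $(-1)^{\rho(\gamma)}\mu(\hz,\gamma)\geq0$ for all $\gamma$. Nothing is assumed about the singularities of $R$, which need not be normal.

\begin{theorem}\label{T:cases}
Let $R$ be an ASL domain on a lattice $L$ over $k$. Then $L$ and $R$ are Cohen--Macaulay under any one of the following conditions.
\begin{enumerate}
\item\label{I:three} No interval $[p,q]$ with $q\neq\ho$ has exactly three elements. This holds for the face poset of any simplicial or polyhedral complex, with a greatest element adjoined.
\item\label{I:upper} All intervals $[\beta,\ho]$ are integral over $k$. This holds if the Schubert ideals $(x_q\mid q\not\geq\beta)$ are prime.
\item\label{I:join} In each relation (\ref{E:str}) only elements $r,r'\leq p\vee q$ occur.
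\item\label{I:dim} $\dim R\leq 5$.
\item\label{I:locus} $\Proj R$ is Cohen--Macaulay outside a closed set of dimension at most two.
\end{enumerate}
\end{theorem}
\begin{proof}
Items \ref{I:upper} and \ref{I:join} are Proposition \ref{P:easy}. Item \ref{I:three} is Proposition \ref{P:three}. Items \ref{I:dim} and \ref{I:locus} follow from Proposition \ref{P:depth}.
\end{proof}

\begin{theorem}\label{T:depth}
Every ASL domain $R$ on a lattice has $\depth R\geq\min(\dim R,5)$.
\end{theorem}
\begin{proof}
This is part of Proposition \ref{P:depth}.
\end{proof}

Terai's example shows that this bound fails for posets which are not lattices.

By item \ref{I:upper} of Theorem \ref{T:cases}, the conjecture would follow if integrality passed to upper intervals. It does not.

\begin{theorem}\label{T:example}
There is a lattice with ten elements which is integral over every field and has an upper interval that is integral over no field.
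\end{theorem}
\begin{proof}
See Propositions \ref{P:exampleyes} and \ref{P:exampleno}.
\end{proof}

\paragraph{The method}
It has been known since Danilov \cite{Danilov} that the dual complex of an ample normal crossing divisor on a smooth variety has homology in the top degree only (see also \cite{Payne}). The variety $\Proj R$ is singular, and homology classes of the poset may be lost on a resolution. I show that for a lattice they are not lost. The lower intervals define a nested family of linear systems, and each of them obeys a vanishing theorem. The method of acyclic models \cite{EM} then makes the chain complex of the lattice a homotopy retract of a complex with no homology in low degrees. This use of a nested family of increasingly acyclic objects follows the pattern of the topological Hall theorem of Aharoni and Haxell \cite{AH}. The vanishing comes from the Kawamata--Viehweg theorem in characteristic zero, and from theorems of Hochster--Huneke \cite{HH} and Bhatt \cite{Bhatt} in positive characteristic.

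\paragraph{The plan of the paper}
Section \ref{S:criterion} contains a sheaf-theoretic criterion for a lattice to be spherical. It does not use straightening laws. In Section \ref{S:fibre} I attach an irreducible variety to a tight element and locate the poles of its coordinate functions. These two parts are combined in Section \ref{S:intervals}. The consequences are drawn in Section \ref{S:consequences}, and the example is given in Section \ref{S:example}. The vanishing theorem and a Gr\"obner basis computation are placed in the appendices.

\paragraph{What is not proved}
I do not settle Conjecture \ref{CON:hibi} in general. The argument says nothing about an interval $[\beta,\gamma]$ when $\beta$ is not tight and $[\beta,\ho]$ is not integral. It also gives (\ref{E:spherical}) only with coefficients in a field of the same characteristic as $k$.

\paragraph{General conventions}
All posets are finite. The homology of a poset is that of its order complex. A variety is an integral scheme of finite type over a field, not necessarily geometrically integral. For a sheaf $\cF$ and an open set $V$, the space of sections is $\cF(V)$.

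\section{A criterion for a lattice to be spherical}\label{S:criterion}

In this section $M$ is a graded lattice of rank $n\geq2$, with rank function $\rho$, and $K$ is a field. I set
\[M'=M\setminus\{\ho\},\qquad \overline{M}=M\setminus\{\hz,\ho\}.\]
The goal is the following statement.

\begin{proposition}\label{P:criterion}
Let $Y$ be a topological space and $\pi:Y\to M'$ a map such that the sets $V_q=\{y\mid \pi(y)\leq q\}$ are open. Let $\cF_p$, $p\in M$, be sheaves of $K$-vector spaces on $Y$ with $\cF_{p'}\subset\cF_p$ for $p\leq p'$. Assume that
\begin{enumerate}
\item\label{I:section} there is a nonzero $s\in\cF_{\hz}(Y)$ such that $s|_{V_q}\in\cF_p(V_q)$ whenever $p\wedge q=\hz$;
\item\label{I:vanish} $H^i(Y,\cF_p)=0$ for $i<\min(\rho(p),n-1)$.
\end{enumerate}
Then $\Ht_i(\overline{M};K)=0$ for $i<n-2$.
\end{proposition}

\subsection{Two families of complexes}

\paragraph{The complexes $N(p)$}
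For $p\in M$ define the upper set
\[Q_p=\{q\in M'\mid q\wedge p\neq\hz\}\subset M'.\]
Let $N_\bullet(p)$ be the relative simplicial chain complex of the pair $(M',Q_p)$ with coefficients in $K$. In degree $j$ it has a basis of chains $q_0<\dots<q_j$ in $M'$ with $q_0\wedge p=\hz$. Let $N^\bullet(p)$ be its dual. For $p\leq p'$ there is a quotient map $N_\bullet(p)\to N_\bullet(p')$.

\begin{lemma}\label{L:N}
The homology of $N_\bullet(\hz)$ is $K$ in degree zero. For $p\in\overline{M}$ the complex $N_\bullet(p)$ is acyclic. Finally, $H_j(N_\bullet(\ho))=\Ht_{j-1}(\overline{M};K)$.
\end{lemma}
\begin{proof}
The poset $M'$ is a cone with apex $\hz$. We have $Q_{\hz}=\emptyset$ and $Q_{\ho}=\overline{M}$, which gives the first and last claims. For $p\in\overline{M}$ the order-preserving self-maps $q\mapsto q$, $q\mapsto q\wedge p$ and $q\mapsto p$ of $Q_p$ satisfy $q\geq q\wedge p\leq p$. Comparable maps of posets are homotopic \cite[Section 1]{Quillen}, so $Q_p$ is contractible.
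\end{proof}

\paragraph{The complexes $T(p)$}
Let $\cF_p\to\cG_p^\bullet$ be the Godement resolution. It is functorial in the sheaf. Let $T^\bullet(p)$ be the total complex of the double complex
\[T^{j,l}(p)=\prod_{q_0<\dots<q_j\text{ in }M'}\cG_p^l(V_{q_0}).\]
The differential in $j$ is the simplicial coboundary, followed by restriction to the smaller open set.

\begin{lemma}\label{L:T}
$H^i(T^\bullet(p))=H^i(Y,\cF_p)$.
\end{lemma}
\begin{proof}
Fix $l$. There are vector spaces $G_y$ such that $\cG_p^l(V)=\prod_{y\in V}G_y$ for every open $V$. A point $y$ lies in $V_{q_0}$ exactly when the whole chain lies in $\{q\in M'\mid q\geq\pi(y)\}$. Hence $T^{\bullet,l}(p)$ is the product over $y$ of the cochain complexes of these posets with coefficients in $G_y$. Each of these posets has a least element. So the cohomology of $T^{\bullet,l}(p)$ is $\cG^l_p(Y)$, placed in degree zero, and the lemma follows.
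\end{proof}

By assumption \ref{I:section} of Proposition \ref{P:criterion}, a cochain $\varphi\in N^j(p)$ defines an element of $T^{j,0}(p)$ with components $\varphi(q_0,\dots,q_j)\,s|_{V_{q_0}}$. This is a map of complexes $N^\bullet(p)\to T^\bullet(p)$. I pass to $K$-linear duals and obtain chain maps
\[\varepsilon:T_\bullet(p)\to N_\bullet(p).\]
They commute with the transition maps for $p\leq p'$. Since $s\neq0$, the map $K=H^0(N^\bullet(\hz))\to H^0(Y,\cF_{\hz})$ is injective. Therefore
\begin{equation}\label{E:onto}
\varepsilon:H_0(T_\bullet(\hz))\to H_0(N_\bullet(\hz))\text{ is surjective.}
\end{equation}

\subsection{The proof of Proposition \ref{P:criterion}}

The complex $N_\bullet(\ho)$ has a basis of chains $\sigma=(\hz<p_1<\dots<p_j)$ in $M'$. Let $t(\sigma)$ be the largest element of $\sigma$. Then $j\leq\rho(t(\sigma))\leq n-1$. I regard $\sigma$ also as an element of $N_j(t(\sigma))$. For $j\geq 1$ the face that omits $\hz$ lies in $Q_{t(\sigma)}$. So in both complexes
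\[\partial\sigma=\sum_{i=1}^j(-1)^i(\sigma\setminus p_i).\]

By induction on $j$ I construct elements $\psi(\sigma)\in T_j(t(\sigma))$ and $h(\sigma)\in N_{j+1}(t(\sigma))$ such that
\begin{equation}\label{E:models}
\partial\psi(\sigma)=\psi(\partial\sigma),\qquad
\sigma-\varepsilon\psi(\sigma)=\partial h(\sigma)+h(\partial\sigma).
\end{equation}
Here $\psi$ and $h$ are extended linearly, and their values on the faces of $\sigma$ are carried to the index $t(\sigma)$ by the transition maps.

For $\sigma=(\hz)$ such elements exist by (\ref{E:onto}). Let $j\geq1$. By the inductive hypothesis $\psi(\partial\sigma)$ is a cycle of degree $j-1$ in $T_\bullet(t(\sigma))$. Since $j-1<\rho(t(\sigma))\leq n-1$, Lemma \ref{L:T} and assumption \ref{I:vanish} show that it is a boundary. This defines $\psi(\sigma)$. By (\ref{E:models}) for the faces of $\sigma$, the element $\sigma-\varepsilon\psi(\sigma)-h(\partial\sigma)$ is a cycle in $N_\bullet(t(\sigma))$. That complex is acyclic by Lemma \ref{L:N}, which defines $h(\sigma)$.

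Now I carry all these elements to the index $\ho$. The result is a chain map $\psi:N_\bullet(\ho)\to T_\bullet(\ho)$ such that $\varepsilon\psi$ is homotopic to the identity. Thus $\Ht_{j-1}(\overline{M};K)$ embeds into $H_j(T_\bullet(\ho))$, the dual of $H^j(Y,\cF_{\ho})$. This space is zero for $j<n-1$. \qed

\section{The variety attached to a tight element}\label{S:fibre}

In this section $R$ is an ASL domain on a lattice $L$ of rank $d$, and $\beta$ is tight. The Schubert variety of $\beta$ may be reducible. I replace it with the generic fibre of the projection to the coordinates $x_\delta$, $\delta\leq\beta$, and show that this fibre keeps as much of the stratification as I need.

\subsection{Background on straightening laws}\label{SS:background}

I use the following standard facts (\cite{DEP}, \cite[Sections 4 and 5]{BV}).
\begin{enumerate}
\item The expansion of a monomial in the standard basis is obtained by repeated use of (\ref{E:str}).
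\item If $U\subset L$ is an upper set, then $R_U=R/(x_q\mid q\notin U)$ is an ASL on $U$.
\item The Krull dimension of an ASL is the largest number of elements in a chain.
\end{enumerate}
I write $R_{\geq\sigma}$ for $R_{[\sigma,\ho]}$. Multiplication by $x_\sigma$ sends distinct standard monomials of $R_{\geq\sigma}$ to distinct standard monomials, so $x_\sigma$ is not a zero divisor there.

\subsection{The generic fibre}

Inside the field of fractions of $R$ define
\[k_\beta=k(x_\delta/x_\beta\mid\delta\leq\beta),\qquad f_p=x_p/x_\beta\quad(p\geq\beta).\]
Tightness means that $\trdeg_k k_\beta=\rho(\beta)$. The ring $k_\beta R$ generated by $k_\beta$ and $R$ is a graded domain. Its degree zero part is $k_\beta$, and it is generated in degree one. I set
\[F=\Proj k_\beta R .\]
This is a projective variety over $k_\beta$ with the same function field as $\Proj R$. Hence $\dim F=d-\rho(\beta)$.

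\begin{lemma}\label{L:independent}
If $\beta<p_1<\dots<p_m$, then $f_{p_1},\dots,f_{p_m}$ are algebraically independent over $k_\beta$.
\end{lemma}
\begin{proof}
Choose a maximal chain $\delta_0<\dots<\delta_{\rho(\beta)}=\beta$ in $[\hz,\beta]$. The ratios $x_{\delta_i}/x_\beta$ with $i<\rho(\beta)$, together with the $f_{p_j}$, are algebraically independent over $k$. By tightness the former are a transcendence basis of $k_\beta$.
\end{proof}

For an upper set $U\subset[\beta,\ho]$ let $F_U\subset F$ be the common zero set of the $x_q$ with $q\geq\beta$ and $q\notin U$. I abbreviate $F_{[\sigma,\ho]}$ to $F_\sigma$. Because $L$ is a lattice,
\begin{equation}\label{E:intersect}
F_\sigma\cap F_{\sigma'}=F_{\sigma\vee\sigma'}.
\end{equation}

\begin{lemma}\label{L:dimension}
$\dim F_U\leq\dim\Proj R_U$. In particular $\dim F_\sigma\leq d-\rho(\sigma)$.
\end{lemma}
\begin{proof}
The homomorphism $R[x_\beta^{-1}]\to R_{\geq\beta}[x_\beta^{-1}]$ has nonzero target and kills $x_\delta/x_\beta$ for $\delta<\beta$. So these ratios generate a maximal ideal of $k[x_\delta/x_\beta\mid\delta\leq\beta]$. Let $(A,\fn)$ be the localization at this ideal. Its residue field is $k$ and its field of fractions is $k_\beta$. Put $\cR=AR\subset k_\beta R$. Then $\cR\otimes_Ak_\beta=k_\beta R$, and $\cR/\fn\cR$ is a quotient of $R$.

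I claim that $x_q\in\fn\cR$ for all $q\not\geq\beta$. For $q<\beta$ this is clear from $x_q=(x_q/x_\beta)x_\beta$. If $q$ is incomparable with $\beta$, then each term in the relation (\ref{E:str}) for $x_qx_\beta$ has a factor $x_r$ with $r<\beta$. Dividing by $x_\beta$ proves the claim.

Let $\cR_U=\cR/(x_q\mid q\geq\beta,\ q\notin U)$. By the claim, $\cR_U/\fn\cR_U$ is a quotient of $R_U$. The graded components of $\cR_U$ are finitely generated $A$-modules. By Nakayama's lemma the Hilbert function of $\cR_U\otimes_Ak_\beta$ is at most that of $R_U$. Since $F_U$ is the underlying set of $\Proj(\cR_U\otimes_Ak_\beta)$, the lemma follows.
\end{proof}

\subsection{The poles of $f_p$}

Let $\nu:\widetilde F\to F$ be the normalization.

\begin{proposition}\label{P:poles}
For $p\geq\beta$ the function $f_p$ is regular on $\widetilde F$ outside $\bigcup_a\nu^{-1}(F_a)$, where $a$ runs over the elements which cover $\beta$ and satisfy $a\leq p$.
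\end{proposition}
\begin{proof}
Let $a$ be any cover of $\beta$. Suppose that $q\geq\beta$ and $q\not\geq a$. Then $q\wedge a=\beta$. Either $q=\beta$, or $q$ is incomparable with $a$. In the second case each term in the relation for $x_qx_a$ has a factor $x_r$ with $r\leq\beta$, and $x_r\in k_\beta x_\beta$. In both cases
\begin{equation}\label{E:pencil}
x_qx_a=x_\beta m_q\quad\text{for some } m_q\in (k_\beta R)_1 .
\end{equation}

Let $G\subset\widetilde F$ be a prime divisor along which $f_p$ has a pole. Then $x_\beta$ vanishes on $G$. I apply Lemma \ref{L:dimension} to $U=\{q\geq\beta\mid\rho(q)\geq\rho(\beta)+2\}$. It shows that $x_\beta$ and the generators attached to the covers of $\beta$ do not all vanish on a divisor. So there is a cover $a$ of $\beta$ such that $x_a$ is not identically zero on $G$.

By (\ref{E:pencil}), every $x_q$ with $q\geq\beta$ and $q\not\geq a$ vanishes on $G$. Thus $G\subset\nu^{-1}(F_a)$. For the same $q$, the function $f_q=m_q/x_a$ has no pole along $G$. Therefore $p\geq a$. We see that all polar divisors of $f_p$ lie in the stated union. As $\widetilde F$ is normal, this proves the proposition.
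\end{proof}

\section{The homology of intervals}\label{S:intervals}

Here I prove Theorem \ref{T:main}. I keep the notation of Section \ref{S:fibre} and fix $\gamma>\beta$. Let $M=[\beta,\gamma]$, let $\rho_M(p)=\rho(p)-\rho(\beta)$, and let $n=\rho_M(\gamma)$. I may assume that $n\geq3$. The plan is to produce the data of Proposition \ref{P:criterion} for $M$.

\paragraph{The divisors $E_p$}
Let $K$ be an algebraic closure of $k_\beta$. Let $X_1$ be an irreducible component of $\widetilde F\otimes_{k_\beta}K$, with its reduced structure. It maps onto $\widetilde F$, and its function field is algebraic over that of $F$. So the functions of Lemma \ref{L:independent} are algebraically independent over $K$ on $X_1$.

For $p\in M$ consider the rational map $g_p$ from $X_1$ to a projective space whose homogeneous coordinates are the $f_q$, $q\in[\beta,p]$. Note that $f_\beta=1$. Let $X_2$ be the closure of the graph of the product of these maps. On $X_2$ every $g_p$ is a morphism, and Lemma \ref{L:independent} gives
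\begin{equation}\label{E:image}
\dim g_p(X_2)\geq\rho_M(p).
\end{equation}
Let $E_p$ be the pullback by $g_p$ of the coordinate hyperplane indexed by $\beta$. It is an effective Cartier divisor, and as subsheaves of the sheaf of rational functions
\[\cO(E_p)=\sum_{q\in[\beta,p]}\cO\cdot f_q .\]
Hence $E_\beta=0$, and $E_p\leq E_{p'}$ for $p\leq p'$. By Proposition \ref{P:poles},
\begin{equation}\label{E:support}
\text{the support of $E_p$ lies over the union of the $F_a$, $a$ an atom of $M$, $a\leq p$.}
\end{equation}

\paragraph{A linear section}
The linear forms of $R$ define a morphism $\phi:X_2\to\bP^N_K$ which is generically finite onto its image. Let $H$ be the pullback of a hyperplane. Put $c=d-\rho(\gamma)+1$, so that $\dim X_2=c+n-1$. Choose a general linear subspace $\Lambda\subset\bP^N_K$ of codimension $c$, and let $X$ be $\phi^{-1}(\Lambda)$ with its reduced structure.

By Bertini's irreducibility theorem \cite[Section 6]{Jouanolou}, $X$ is a variety of dimension $n-1$. As $\Lambda$ is general, $X$ is not contained in the support of $E_\gamma$. By Lemma \ref{L:dimension} we have $\dim F_\gamma<c$. Therefore
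\begin{equation}\label{E:avoid}
\text{no point of $X$ lies over $F_\gamma$.}
\end{equation}

Let $m=\min(\rho_M(p),n-1)$. By (\ref{E:image}), the preimage under $g_p$ of a general linear subspace of codimension $m$ has codimension $m$ and meets the open set where $\phi$ is quasi-finite. So $E_p^m\cdot H^{c+n-1-m}>0$ on $X_2$. The class $H^c$ is a positive multiple of the class of $X$. Thus $E_p^m\cdot H^{n-1-m}>0$ on $X$, which forces
\begin{equation}\label{E:imageX}
\dim g_p(X)\geq\min(\rho_M(p),n-1).
\end{equation}

\paragraph{The end of the proof}
Let $Y\to X$ be the morphism of Proposition \ref{P:vanishing}. I pull the divisors $E_p$ back to $Y$ and set
\[\cF_p=\cO_Y(-E_p)\subset\cO_Y,\qquad s=1 .\]
Assumption \ref{I:vanish} of Proposition \ref{P:criterion} follows from Proposition \ref{P:vanishing} and (\ref{E:imageX}).

For $y\in Y$ let $\pi(y)$ be the join in $M$ of those atoms $a$ of $M$ for which $y$ lies over $F_a$. The empty join is $\beta$. By (\ref{E:intersect}) and (\ref{E:avoid}), $\pi(y)\neq\gamma$. The set $V_q=\{y\mid\pi(y)\leq q\}$ is the complement of the preimages of the $F_a$ for the atoms $a\not\leq q$ of $M$, so it is open. If $p\wedge q=\beta$, then no atom of $M$ lies below both $p$ and $q$. By (\ref{E:support}) the divisor $E_p$ then misses $V_q$. This is assumption \ref{I:section}.

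Proposition \ref{P:criterion} gives $\Ht_i((\beta,\gamma);K)=0$ for $i<n-2$. Since $K$ is an extension of $k$, the interval $[\beta,\gamma]$ is spherical. \qed

\section{Consequences for Hibi's conjecture}\label{S:consequences}

In this section $R$ is again an ASL domain on a lattice $L$. I deduce Theorems \ref{T:cases} and \ref{T:depth} from Theorem \ref{T:main}.

\subsection{Conditions on upper and lower intervals}

\begin{proposition}\label{P:easy}
Under condition \ref{I:upper} or condition \ref{I:join} of Theorem \ref{T:cases} the lattice $L$ is Cohen--Macaulay.
\end{proposition}
\begin{proof}
Under condition \ref{I:upper}, I apply Theorem \ref{T:main} to an ASL domain on $[\beta,\ho]$ and to the least element $\beta$ of that lattice. If the Schubert ideal of $\beta$ is prime, then $R_{\geq\beta}$ is such a domain.

Under condition \ref{I:join}, straightening a monomial in the $x_\delta$, $\delta\leq\beta$, never produces other generators. So the subalgebra that they generate is an ASL on $[\hz,\beta]$. Its dimension is $\rho(\beta)+1$. Hence every $\beta$ is tight.
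\end{proof}

\subsection{Lattices without three-element intervals}

\begin{lemma}\label{L:top}
There is an ASL domain on $L$ over $k(t)$ whose straightening relations do not involve $x_{\ho}$.
\end{lemma}
\begin{proof}
I may assume that $\hz\neq\ho$. The algebra $R$ is free over $k[x_{\hz},x_{\ho}]$, with a basis of standard monomials in the other generators. It follows that
\[R'=(R\otimes_kk(t))/(x_{\ho}-tx_{\hz})\]
is an ASL on $L\setminus\{\ho\}$. Since $x_{\hz},x_{\ho}$ is a regular sequence, $R[t]/(x_{\ho}-tx_{\hz})$ is isomorphic to the domain $R[x_{\ho}/x_{\hz}]$. The algebra $R'$ is a nonzero localization of it. Now adjoin to $R'$ a free variable and attach it to $\ho$.
\end{proof}

\begin{proposition}\label{P:three}
If no interval $[p,q]$ with $q\neq\ho$ has exactly three elements, then $L$ is Cohen--Macaulay.
\end{proposition}
\begin{proof}
The Cohen--Macaulay property of $L$ depends only on the characteristic. So by Lemma \ref{L:top} I may assume that $x_{\ho}$ occurs in no relation. I will verify condition \ref{I:join} of Theorem \ref{T:cases}.

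Let $p,q$ be incomparable and put $\beta=p\vee q$. Suppose that (\ref{E:str}) contains a term $x_rx_{r'}$ with $r'\not\leq\beta$. Choose such a term with $r$ maximal. Let $\alpha$ be minimal among the elements of $[r,r']$ that are not below $\beta$. Then $\alpha\neq\ho$, and $\mu=\alpha\wedge\beta$ is the greatest element of $[r,\alpha]\setminus\{\alpha\}$. If $\mu\neq r$, take $\lambda\geq r$ covered by $\mu$. The interval $[\lambda,\alpha]$ then has three elements, which is excluded. So $\alpha\wedge\beta=r$.

In $R_{\geq r}$ the relation reads
\[x_px_q=x_rm+\sum_{r<u\leq u'\leq\beta}c_{pq}^{uu'}x_ux_{u'},\]
where the linear form $m$ involves $x_{r'}$. For $u\in[r,\beta]$ we have $u\wedge\alpha=r$, and therefore $x_ux_\alpha\in x_rR_{\geq r}$. I multiply the relation by $x_\alpha^2$ and get $x_\alpha^2x_rm\in x_r^2R_{\geq r}$. After cancelling $x_r$, I conclude that $x_\alpha^2m=0$ in $R_{\geq\alpha}$. But $x_\alpha$ is not a zero divisor in $R_{\geq\alpha}$, and $m\neq0$ there because $r'\geq\alpha$. This is a contradiction.
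\end{proof}

\subsection{The depth}

\begin{proposition}\label{P:depth}
Suppose that $R$ is not Cohen--Macaulay. Then $\depth R\geq5$, and the locus where $\Proj R$ is not Cohen--Macaulay has dimension at least three.
\end{proposition}
\begin{proof}
By Conca and Varbaro \cite{CV}, the local cohomology modules $H^i_\fm(R)$ and $H^i_\fm(k[L])$ have the same Hilbert function. Hochster's formula \cite[Section 5.3]{BH} writes the Hilbert series of the latter as
\[\sum_\tau\dim_k\Ht_{i-|\tau|-1}(\operatorname{link}\tau;k)\left(\frac{w^{-1}}{1-w^{-1}}\right)^{|\tau|},\]
where $\tau$ runs over the chains of $L$. Only chains $\hz=p_0<\dots<p_l=\ho$ contribute, because the other links are cones. The link of such a chain is the join of the open intervals $(p_{j-1},p_j)$. So $\tau$ contributes to $H^i_\fm$ exactly when
\[i=1+\sum_{j=1}^l(i_j+2)\quad\text{for some $i_j$ with }\Ht_{i_j}((p_{j-1},p_j);k)\neq0 .\]

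Suppose that $i<\dim R$. Let $j$ be the first index with $i_j+2<\rho(p_j)-\rho(p_{j-1})$. The open interval $(p_{j-1},p_j)$ is then nonempty, so $i_j\geq0$. By Theorem \ref{T:main} we have $\rho(p_{j-1})\geq2$. Hence $i\geq1+\rho(p_{j-1})+2\geq5$.

For the second claim take an interval $[\beta,\gamma]$ which is not spherical. Let $\tau$ be the union of a maximal chain of $[\hz,\beta]$ and a maximal chain of $[\gamma,\ho]$. It has at least four elements, and it contributes to $H^i_\fm$ for some $i<\dim R$. So the graded dual of $H^i_\fm(R)$ has Krull dimension at least four. As $R$ is a domain, local duality shows that $R$ fails to be Cohen--Macaulay at every point of the support of this module.
\end{proof}

\section{An integral lattice with a non-integral interval}\label{S:example}

In this section I denote a generator by the same letter as the corresponding element. Let $L_{10}$ be the poset with cover relations
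\[z<s,t<e<a,b,c<v<\ho,\qquad a<u<\ho .\]
It is a lattice of rank five. Its incomparable pairs are $st$, $ab$, $ac$, $bc$, $bu$, $cu$ and $uv$.

\begin{proposition}\label{P:exampleyes}
The lattice $L_{10}$ is integral over every field $k$.
\end{proposition}
\begin{proof}
Let $B$ be the quotient of $k[z,s,t,a,b,c,u,v]$ by the relations
\begin{equation}\label{E:example}
\begin{gathered}
st=z(v-u),\qquad ab=zv+sb,\qquad ac=zv,\qquad bc=t(b-c)+z^2,\\
bu=za,\qquad cu=z(a-s),\qquad uv=a^2-sa .
\end{gathered}
\end{equation}
They have the form (\ref{E:str}), and by Lemma \ref{L:overlaps} the standard monomials are a basis of $B$. In particular $z$ is not a zero divisor, and $\dim B[z^{-1}]=4$.

In $B[z^{-1}]$ we have $a=bu/z$, $s=u(b-c)/z$ and $v=ac/z$. So $B[z^{-1}]$ is a quotient of
\[k[z^{\pm1},t,u,b,c]/(bc-t(b-c)-z^2).\]
This ring is a domain of dimension four, hence it equals $B[z^{-1}]$. Therefore $B$ is a domain. It remains to adjoin two free variables for $e$ and $\ho$.
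\end{proof}

\begin{proposition}\label{P:exampleno}
No ASL on the interval $[e,\ho]$ of $L_{10}$ is a domain.
\end{proposition}
\begin{proof}
Suppose that $R$ is such a domain. Write $bu=em$ and $ab=em'$ with linear forms $m,m'$. The products $bc$, $cu$ and $ac$ are multiples of $e$. Multiplying the two equations by $c^2$ and c: cancelling $e$ gives $c^2m,\,c^2m'\in eR$. So $m$ and $m'$ vanish in $R_{\geq c}$, and they lie in the span of $e,a,u,b$. Thus there are scalars $\lambda,\mu$ and linear forms $l,l'$ in $e,a,u$ with
\[b(u-\lambda e)=el,\qquad b(a-\mu e)=el' .\]
Then $(a-\mu e)l=(u-\lambda e)l'$ in the polynomial ring $k[e,a,u]$. Hence $l=\kappa(u-\lambda e)$ for a scalar $\kappa$. This gives $(b-\kappa e)(u-\lambda e)=0$, a contradiction.
\end{proof}

\section{Final comments}

Tightness entered the argument only through the dimension of $F$ and Lemma \ref{L:independent}. It can fail when a relation between two elements below $\beta$ involves generators which are not below $\beta$. The relation $st=z(v-u)$ in (\ref{E:example}) is of this kind for $\beta=e$. The generic fibre then has smaller dimension than the Schubert variety, and the bound (\ref{E:image}) is lost.

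The lattice $L_{10}$ is Cohen--Macaulay, so it does not contradict Conjecture \ref{CON:hibi}. A counterexample would have to contain an interval $[\beta,\gamma]$ which is not spherical, where $\rho(\beta)\geq2$, the interval $[\beta,\ho]$ is not integral, and $\beta$ is tight for no ASL domain on the lattice over $k$. I do not know whether such a lattice exists.

\appendix

\section{A vanishing theorem}\label{A:vanishing}

The following proposition combines known results.

\begin{proposition}\label{P:vanishing}
Let $X$ be a projective variety over an algebraically closed field $K$. There is an integral $K$-scheme $Y$ with a surjective morphism $Y\to X$ that has the following property. For every morphism $g:X\to\bP^N_K$, the pullback $\cO_Y(-1)$ of $\cO_{\bP^N}(-1)$ satisfies
\[H^i(Y,\cO_Y(-1))=0\quad\text{for } i<\dim g(X).\]
\end{proposition}
\begin{proof}
In characteristic zero let $Y$ be a projective resolution of singularities. The Kawamata--Viehweg theorem implies that a nef line bundle $\mathcal L$ of numerical dimension $m$ on a smooth projective variety has $H^i(\mathcal L^{-1})=0$ for $i<m$ \cite[Section 4.3]{Lazarsfeld}. The bundle $\cO_Y(1)$ has numerical dimension $\dim g(X)$.

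In positive characteristic I use two theorems.
\begin{enumerate}
\item[(a)] If $g':X'\to S$ is a proper morphism of noetherian schemes, there is a finite surjection $X''\to X'$ such that, for the composite $g'':X''\to S$, the map $\tau_{\geq1}Rg'_*\cO_{X'}\to\tau_{\geq1}Rg''_*\cO_{X''}$ is zero \cite[Theorem 1.5]{Bhatt}.
\item[(b)] If $\mathcal L$ is ample on a projective variety $Z$ and $i<\dim Z$, then $H^i(Z,\mathcal L^{-1})$ is killed by pullback along some finite surjection (\cite{HH}, \cite[Section 7]{Bhatt}).
\end{enumerate}
In both statements the cover may be taken integral, by passing to a dominating component.

Let $Y$ be the normalization of $X$ in an algebraic closure of its function field. It is the inverse limit of the normalizations $X'$ of $X$ in the finite subextensions, and $H^i(Y,\cO_Y(-1))$ is the direct limit of the groups $H^i(X',\cO_{X'}(-1))$. It suffices to kill each of these groups by a further finite cover.

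Apply (a) to $g':X'\to\bP^N$. The map $Rg'_*\cO_{X'}\to Rg''_*\cO_{X''}$ then factors through $g''_*\cO_{X''}$. Let $X''\to Z\to\bP^N$ be the Stein factorization of $g''$. The variety $Z$ has dimension $\dim g(X)$, and $\cO_Z(1)$ is ample. The image of $H^i(X',\cO_{X'}(-1))$ in $H^i(X'',\cO_{X''}(-1))$ lies in the image of $H^i(Z,\cO_Z(-1))$. By (b), for $i<\dim Z$ the last group is killed by a finite cover $Z'\to Z$. A reduced component of $X''\times_ZZ'$ that dominates $X''$ is the required cover of $X'$.
\end{proof}

\section{A Gr\"obner basis computation}\label{A:overlaps}

\begin{lemma}\label{L:overlaps}
The relations (\ref{E:example}) form a Gr\"obner basis for the degree reverse lexicographic order with $z<s<t<a<b<c<u<v$. Their left-hand sides are the leading monomials.
\end{lemma}
\begin{proof}
Each monomial on a right-hand side contains a variable smaller than both variables on the left. This proves the second claim. By Buchberger's criterion it remains to examine the cubic monomials divisible by two leading monomials. There are six of them. In the list below the brackets mark the product which is rewritten first, and each arrow stands for one or more further reductions.
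\begin{align*}
abc:\quad&(ac)b=zbv,\\
&(ab)c=zcv+sbc\to zcv+z(v-u)(b-c)+z^2s\to zbv,\\
&(bc)a=t(ab-ac)+z^2a\to stb+z^2a\to z(v-u)b+z^2a\to zbv;\\
abu:\quad&(bu)a=za^2,\qquad (ab)u=zuv+sbu\to za^2;\\
acu:\quad&(cu)a=za^2-zsa,\qquad (ac)u=zuv\to za^2-zsa;\\
bcu:\quad&(bu)c=zac\to z^2v,\qquad (cu)b=z(ab-sb)\to z^2v,\\
&(bc)u=t(bu-cu)+z^2u\to zst+z^2u\to z^2v;\\
buv:\quad&(bu)v=zav,\qquad (uv)b=a(ab-sb)\to zav;\\
cuv:\quad&(cu)v=z(a-s)v,\qquad (uv)c=(a-s)ac\to z(a-s)v .
\end{align*}
In each case the results agree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
R.~Aharoni and P.~Haxell.
\newblock Hall's theorem for hypergraphs.
\newblock {\em J. Graph Theory}, 35:83--88, 2000.

\bibitem{Baclawski}
K.~Baclawski.
\newblock Cohen--Macaulay ordered sets.
\newblock {\em J. Algebra}, 63:226--258, 1980.

\bibitem{Bhatt}
B.~Bhatt.
\newblock Derived splinters in positive characteristic.
\newblock {\em Compos. Math.}, 148:1757--1786, 2012.

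\bibitem{Brion}
M.~Brion.
\newblock Multiplicity-free subvarieties of flag varieties.
\newblock In {\em Commutative algebra (Grenoble/Lyon, 2001)}, volume 331 of {\em Contemp. Math.}, pages 13--23. Amer. Math. Soc., 2003.

\bibitem{BH}
W.~Bruns and J.~Herzog.
\newblock {\em Cohen--Macaulay rings}.
\newblock Cambridge University Press, 1993.

\bibitem{BV}
W.~Bruns and U.~Vetter.
\newblock {\em Determinantal rings}, volume 1327 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1988.

\bibitem{CV}
A.~Conca and M.~Varbaro.
\newblock Square-free Gr\"obner degenerations.
\newblock {\em Invent. Math.}, 221:713--730, 2020.

\bibitem{Danilov}
V.~I. Danilov.
\newblock Polyhedra of schemes and algebraic varieties.
\newblock {\em Math. USSR-Sb.}, 26:137--149, 1975.

\bibitem{DEP}
C.~De~Concini, D.~Eisenbud, and C.~Procesi.
\newblock {\em Hodge algebras}, volume~91 of {\em Ast\'erisque}.
\newblock Soc. Math. France, 1982.

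\bibitem{EM}
S.~Eilenberg and S.~MacLane.
\newblock Acyclic models.
\newblock {\em Amer. J. Math.}, 75:189--199, 1953.

\bibitem{Hibi}
T.~Hibi.
\newblock Distributive lattices, affine semigroup rings and algebras with straightening laws.
\newblock In {\em Commutative Algebra and Combinatorics}, volume~11 of {\em Adv. Stud. Pure Math.}, pages 93--109. North-Holland, 1987.

\bibitem{HQ}
T.~Hibi and A.~A. Qureshi.
\newblock An algebra with straightening laws which is an integral domain and which is not Cohen--Macaulay, 2026.
\newblock arXiv:2611.28761.

\bibitem{HSF}
T.~Hibi and S.~A. Seyed~Fakhari.
\newblock Modular lattices and algebras with straightening laws, 2026.
\newblock arXiv:2604.05395.

\bibitem{HH}
M.~Hochster and C.~Huneke.
\newblock Infinite integral extensions and big Cohen--Macaulay algebras.
\newblock {\em Ann. of Math.}, 135:53--89, 1992.

\bibitem{Jouanolou}
J.-P. Jouanolou.
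\newblock {\em Th\'eor\`emes de Bertini et applications}, volume~42 of {\em Progress in Mathematics}.
\newblock Birkh\"auser, 1983.

\bibitem{KS}
M.~Kalkbrener and B.~Sturmfels.
\newblock Initial complexes of prime ideals.
\newblock {\em Adv. Math.}, 116:365--376, 1995.

\bibitem{Lazarsfeld}
R.~Lazarsfeld.
\newblock {\em Positivity in algebraic geometry I}.
\newblock Springer, 2004.

\bibitem{MMT}
K.~Matsushita, S.~Miyashita, and K.~Tani.
\newblock Algebras with straightening laws on join- or meet-semidistributive lattices, 2026.
\newblock arXiv:2608.17438.

\bibitem{Payne}
S.~Payne.
\newblock Boundary complexes and weight filtrations.
\newblock {\em Michigan Math. J.}, 62:293--322, 2013.

\bibitem{Quillen}
D.~Quillen.
\newblock Homotopy properties of the poset of nontrivial $p$-subgroups of a group.
\newblock {\em Adv. Math.}, 28:101--128, 1978.

\bibitem{Ramkumar}
R.~Ramkumar.
\newblock Hodge theory and Gr\"obner degenerations, 2026.
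\newblock arXiv:2610.34641.

\bibitem{Terai}
N.~Terai.
\newblock Some remarks on algebras with straightening laws.
\newblock {\em J. Pure Appl. Algebra}, 95:87--101, 1994.

\end{thebibliography}

\end{document}
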